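\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\W}{W^{1,p}_0(B_1)}

\title{An elementary proof that the second eigenfunctions\\
of the $p$-Laplacian on a ball are not radial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anoop, Dr\'abek and Sasi that no
second Dirichlet eigenfunction of the $p$-Laplacian on a ball in $\R^N$ is
radial, for all $N\ge2$ and $1<p<\infty$. From a sign-changing radial
eigenfunction we build two explicit test functions with disjoint supports and
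strictly smaller Rayleigh quotients. The main step is a pointwise inequality
for the minimum of two functions.
\end{abstract}

\section{Introduction}

Let $N\ge 2$ and $1<p<\infty$. Write $B_r(z)$ for the open ball in $\R^N$ with
centre $z$ and radius $r$, and put $B_r=B_r(0)$. This note concerns the problem
\begin{equation}\label{evp}
\begin{aligned}
-\operatorname{div}(|\nabla u|^{p-2}\nabla u)&=\la|u|^{p-2}u &&\text{in } B_1,\\
u&=0 &&\text{on }\partial B_1 .
\end{aligned}
\end{equation}
We call $\la$ an eigenvalue, and $u\in\W\setminus\{0\}$ an eigenfunction, if
\begin{equation}\label{weak}
\int_{B_1}|\nabla u|^{p-2}\nabla u\cdot\nabla v\dx
=\la\int_{B_1}|u|^{p-2}uv\dx\qquad\text{for all } v\in\W .
\end{equation}
There is a least eigenvalue $\la_1>0$, and there is a least eigenvalue $\la_2$
among those greater than $\la_1$. The eigenfunctions of $\la_1$ are radial.
When $p=2$, separation of variables shows that those of $\la_2$ are not.

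For $p\ne2$, nonradiality was first obtained in the disc, by Parini
\cite{Parini} for $p$ near $1$ and by Benedikt, Dr\'abek and Girg \cite{BDG}
for all $p$ with the help of a computer. The general case is the main result
of Anoop, Dr\'abek and Sasi \cite[Theorem 1.1]{ADS}. They move the inner nodal
ball of a radial eigenfunction towards $\partial B_1$, and they combine an
eigenvalue comparison for eccentric annuli \cite{CM} with a deformation lemma,
$C^1$ regularity up to the boundary and Hopf's lemma. Anoop, Bobkov and Sasi
\cite{ABS} later deduced the theorem from the strict monotonicity of the first
eigenvalue of an eccentric annulus, which they proved using shape derivatives
and comparison principles. Bobkov and Kolonitskii \cite{BK} proved the stronger
statement that the nodal set of a second eigenfunction reaches the boundary.
Their argument uses polarization and again needs the deformation lemma,
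boundary regularity and Hopf's lemma.

Our purpose is to prove the theorem by a direct computation.

\begin{theorem}\label{main}
Let $N\ge2$ and $1<p<\infty$. If an eigenvalue $\la>\la_1$ of \eqref{evp} has
a radial eigenfunction, then $\la>\la_2$. In particular, no eigenfunction
corresponding to $\la_2$ is radial.
\end{theorem}

From spectral theory we take only the two standard facts in
Proposition~\ref{facts}. They hold on every bounded domain and are also the
starting point of \cite{ADS}. Beyond them, the proof uses no deformation
argument, regularity theory, maximum principle, shape derivative or
symmetrization, and no information on the radial differential equation or on
the number of nodal domains.

The idea of displacing the inner ball comes from \cite{ADS}, and that of
reducing the theorem to a strict inequality for the displaced configuration
from \cite{ABS}. To obtain this inequality we cut a radial function along the
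sphere where it is largest and extend each piece by a constant. Such cuts go
back to Hersch \cite{Hersch} and Weinberger \cite{Weinberger}; see \cite{AA}
for related methods for the $p$-Laplacian and their use in nonradiality
questions. We then translate the inner piece and take the minimum of the two.
Taking minima of translates is a familiar device in the calculus of variations,
but we have not seen it applied to this problem.

Section~2 collects the facts we need, and Section~3 contains the proof of
Theorem~\ref{main}. In Section~4 we note an extension to anisotropic operators
and a question that the method leaves open.

\section{Preliminaries}

Functions in $\W$ are extended by zero to $\R^N$. For $v\in W^{1,p}(B_1)$ and
$\la>0$ set
\[
J(v)=\int_{B_1}|\nabla v|^p\dx,\qquad
E_\la(v)=J(v)-\la\int_{B_1}|v|^p\dx ,
\]
and let $\mathcal S=\{v\in\W:\|v\|_p=1\}$. For part (i) of the next
proposition see \cite{Lindqvist} or \cite[Theorem 1.1]{KL}, and for part (ii)
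see \cite{AT,DR}.

\begin{proposition}\label{facts}
\begin{itemize}
\item[\rm(i)] An eigenfunction of \eqref{evp} with eigenvalue $\la>\la_1$ takes
both signs.
\item[\rm(ii)] We have $\la_2=\inf_h\max_{\omega\in\mathbb S^1}J(h(\omega))$,
where $h$ ranges over the odd continuous maps from the unit circle
$\mathbb S^1$ to $\mathcal S$.
\end{itemize}
\end{proposition}

We use (ii) only through its usual consequence: for $v_1,v_2\in\W$,
\begin{equation}\label{two}
v_1v_2=0\ \text{ a.e.},\quad E_\la(v_1)<0,\quad E_\la(v_2)<0
\qquad\Longrightarrow\qquad \la_2<\la .
\end{equation}
Indeed, $v_1$ and $v_2$ are nonzero, so we may scale them to lie in
$\mathcal S$; then $J(v_i)<\la$. The map
$h(a,b)=(av_1+bv_2)/(|a|^p+|b|^p)^{1/p}$ is admissible in (ii), and $J(h(a,b))$
is a convex combination of $J(v_1)$ and $J(v_2)$.

We also use three elementary properties of Sobolev functions. First, a radial
function in $\W$ can be taken continuous on $\R^N\setminus\{0\}$, because its
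profile lies in $W^{1,p}(\delta,\infty)$ for every $\delta>0$. Second, two
$W^{1,p}_{\rm loc}$ functions with the same trace on a sphere can be glued along
it to give a $W^{1,p}_{\rm loc}$ function. Third, if
$\varphi,\psi\in W^{1,p}_{\rm loc}$, then so is $\min\{\varphi,\psi\}$, and its
gradient equals $\nabla\varphi$ a.e.\ on $\{\varphi\le\psi\}$ and $\nabla\psi$
a.e.\ on $\{\varphi>\psi\}$.

\section{Nonradiality of the second eigenfunctions}

We first show that a radial function with a hole loses energy when the hole is
suitably moved off centre. No equation is involved in this step.

\begin{lemma}\label{shift}
Let $\la>0$ and $0<r<1$. Suppose that $g\in\W\setminus\{0\}$ is radial and
nonnegative, and that $g=0$ on $B_r$. Then there are a point $z$ with
$|z|+r<1$ and a continuous nonnegative function $w\in\W$ such that
\[
w=0\ \text{ on } \overline{B_r(z)}\qquad\text{and}\qquad E_\la(w)<E_\la(g).
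\]
\end{lemma}

\begin{proof}
The function $g$ is continuous on $\R^N$. Let $m>0$ be its maximum and let
$\rho\in(r,1)$ be the least radius at which $m$ is attained. Put
$z=(1-\rho)e_1$, where $e_1=(1,0,\dots,0)$. Then $B_\rho(z)\subset B_1$ and
$|z|+r<1$. Define
\[
\varphi(x)=\begin{cases} g(x-z), & |x-z|<\rho,\\ m, & |x-z|\ge\rho,\end{cases}
\qquad
\psi(x)=\begin{cases} m, & |x|<\rho,\\ g(x), & |x|\ge\rho,\end{cases}
\]
and let $w=\min\{\varphi,\psi\}$. These three functions are continuous, belong
to $W^{1,p}_{\rm loc}(\R^N)$ and take values in $[0,m]$. Since $\psi=0$ outside
$B_1$, we have $w\in\W$. Since $\varphi=0$ on $\overline{B_r(z)}$, the same is
true of $w$.

For a function $v$ with values in $[0,m]$, consider the density
\[
D(v)=|\nabla v|^p+\la\,(m^p-v^p).
\]
It is nonnegative, and it is positive where $v<m$. At almost every point,
$D(w)$ equals one of the two numbers $D(\varphi)$ and $D(\psi)$. Therefore
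\[
D(w)\le D(\varphi)+D(\psi)\quad\text{a.e.},
\]
with strict inequality a.e.\ on the open set
$U=\{x\in B_1:\varphi(x)<m,\ \psi(x)<m\}$. This set contains $te_1$ for $t<1$
close to $1$, because $\varphi<m$ in $B_\rho(z)$ by the choice of $\rho$, and
$\psi(e_1)=0$. Now $D(\varphi)$ vanishes a.e.\ outside $B_\rho(z)$ and
$D(\psi)$ vanishes in $B_\rho$. Hence
\begin{align*}
\int_{B_1}D(w)\dx
&<\int_{B_\rho(z)}D(\varphi)\dx+\int_{B_1\setminus B_\rho}D(\psi)\dx\\
&=\int_{B_\rho}D(g)\dx+\int_{B_1\setminus B_\rho}D(g)\dx
=\int_{B_1}D(g)\dx .
\end{align*}
Subtracting $\la m^p|B_1|$ from both sides gives $E_\la(w)<E_\la(g)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $u$ be a radial eigenfunction with eigenvalue $\la>\la_1$. By
Proposition~\ref{facts}(i), its continuous profile takes both signs on $(0,1)$,
so it vanishes at some radius $r$ lying between a point where it is positive
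and a point where it is negative. Thus $u\chi_{B_r}$ and
$u\chi_{B_1\setminus B_r}$ are nonzero elements of $\W$. Denote their absolute
values by $f$ and $g$, respectively. Testing \eqref{weak} with $u\chi_{B_r}$
and with $u\chi_{B_1\setminus B_r}$, we get
\[
E_\la(f)=E_\la(g)=0 .
\]

Lemma~\ref{shift}, applied to $g$, gives $z$ and $w$ with $E_\la(w)<0$. For
$\varepsilon>0$ put $v_1=(w-\varepsilon)^+\in\W$. Then $J(v_1)\le J(w)$, and
$v_1\to w$ in $L^p$ as $\varepsilon\to0$. So we can fix $\varepsilon$ with
$E_\la(v_1)<0$.

As $w$ is continuous and vanishes on $\overline{B_r(z)}\subset B_1$, there is
$s>1$ such that $B_{sr}(z)\subset B_1$ and $w<\varepsilon$ on $B_{sr}(z)$. The
function $v_2(x)=f((x-z)/s)$ vanishes outside $B_{sr}(z)$, so $v_2\in\W$ and
$v_1v_2=0$. By scaling and $E_\la(f)=0$,
\[
E_\la(v_2)=s^N(s^{-p}-1)\,\la\int_{B_1}f^p\dx<0 .
\]
Now \eqref{two} yields $\la_2<\la$.
\end{proof}

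\section{An extension and an open problem}

\begin{remark}
The proof uses translations and dilations but no reflections, so it also covers
anisotropic operators. Let $F\in C^2(\R^N\setminus\{0\})$ be a norm such that
the Hessian of $F^p$ is positive definite away from the origin, and let $F^o$
be its dual norm. Consider the Dirichlet eigenvalue problem for
$-\operatorname{div}\big(F(\nabla u)^{p-1}\,(\nabla F)(\nabla u)\big)$ on the
Wulff shape $\{F^o<1\}$. Both parts of Proposition~\ref{facts} remain true with
$J(v)=\int F(\nabla v)^p\dx$; see \cite[Sections 3 and 4]{DGP}. In Section~3,
replace $|\nabla v|$ by $F(\nabla v)$, measure all distances with $F^o$, and
replace $e_1$ by any vector $e$ with $F^o(e)=1$. Every step is then unchanged,
and we conclude that no second eigenfunction is a function of $F^o(x)$ alone.
\end{remark}

\begin{remark}
It is conjectured in \cite{ADS} that the nodal domains of every second
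eigenfunction of \eqref{evp} are half-balls. Our test functions give only an
upper bound for $\la_2$, and they do not decide this question.
\end{remark}

\end{document}
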